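\documentclass[10pt, oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\title{Holonomy algebras and lower central series in type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

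\begin{document}

\begin{abstract}
The lower central series ranks of the pure Artin groups of types $A$ and $B$ are given by a product formula, which reflects the fact that their {\it holonomy algebras} are Koszul. The formula is known to fail in type $D$, where the cohomology ring is not quadratic, but this leaves open whether the holonomy algebra is Koszul. We show that it is not Koszul in type $D_n$ for $n \geq 8$, in type $E_8$, or for the reflection groups $G(r,r,n)$ with $r \geq 2$ fixed and $n$ large. The proof rests on a closed formula for the Hilbert series of the quadratic duals. We also show that the ranks in type $D_n$, $n \geq 4$, grow exponentially more slowly than the product formula predicts, and that their growth rate in type $D_4$ is not an integer.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lower central series of the pure Artin groups of type $D$, the one classical family for which no formula for the ranks is known. In types $A$ and $B$ such a formula comes from Koszul duality. We (1) compute the series that Koszul duality would predict in type $D$, and more generally for the complex reflection groups $G(r,r,n)$, and (2) prove that Koszul duality breaks down in every one of these families.

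\subsection*{Overview}
Let $\A$ be a central arrangement of complex hyperplanes, and let $G$ be the fundamental group of its complement. When $\A$ is the reflection arrangement of a finite Coxeter group, $G$ is the {\it pure Artin group}. Write $\phi_k$ for the rank of the $k$th lower central series quotient of $G$. Three graded $\Q$-algebras are attached to $\A$:
\begin{itemize}
\item the {\it Orlik--Solomon algebra} $A$, which is the cohomology ring of the complement;
\item its {\it quadratic closure} $\Abar$, obtained by retaining only the relations of degree two;
\item the {\it holonomy algebra} $U$, which is the quadratic dual of $\Abar$.
\end{itemize}
Denote their Hilbert series by $A(t), \Abar(t), U(t)$. By a theorem of Kohno \cite{Kohno83}, the last of these encodes the ranks:
\begin{equation}\label{eq:PBW}
U(t)=\prod_{k \geq 1}(1-t^k)^{-\phi_k}.
\end{equation}
Kohno \cite{Kohno85} in type $A$, and Falk and Randell \cite{FR85} for all supersolvable arrangements, including type $B$, proved the {\it LCS formula}
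\begin{equation}\label{eq:LCS}
\prod_{k \geq 1}(1-t^k)^{\phi_k}=A(-t).
\end{equation}
Shelton and Yuzvinsky \cite{SY} explained this by showing that, for supersolvable arrangements, $A=\Abar$ and $U$ is Koszul. The second property alone already gives a {\it generalized LCS formula}
\begin{equation}\label{eq:genLCS}
\prod_{k \geq 1}(1-t^k)^{\phi_k}=\Abar(-t).
\end{equation}
Jambu and Papadima \cite{JP} showed that this is what happens for the larger class of hypersolvable arrangements, where $U$ is Koszul although in general $A \neq \Abar$.

\subsection*{The situation in type $D$}
Formula \eqref{eq:LCS} was at one time asserted for type $D_n$ as well. It is false there for $n \geq 4$, and $A$ is not quadratic; see \cite{SY} and the survey \cite{FR00}. This has no bearing on \eqref{eq:genLCS}, and as far as we know the following question has remained undecided.

\begin{question}
Is the holonomy algebra of the reflection arrangement of type $D_n$ Koszul for all $n$? If so, what formula does \eqref{eq:genLCS} give for the ranks $\phi_k$?
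\end{question}

General results do not settle it. There are small arrangements whose holonomy algebras are far from Koszul, as shown by Roos \cite{Roos}, and there are non-supersolvable arrangements with Koszul Orlik--Solomon algebras, as shown recently by Le, Lowen and McCullough \cite{LLM}. Even the algebra $\Abar$ is hard to control, since it has no known analogue of the no-broken-circuit basis; see Falk \cite{Falk} and Denham and Yuzvinsky \cite{DY}.

We work with the {\it monomial arrangements}
$$
\A_n=\{x_i=\zeta x_j \;:\; 1 \leq i<j \leq n, \ \zeta^r=1\},
$$
where the integer $r \geq 2$ is fixed and suppressed from the notation. This is the reflection arrangement of $G(r,r,n)$, and for $r=2$ it is the arrangement of type $D_n$. Write $A_n, \Abar_n, U_n$ for its three algebras. Our first result, proven in Section~\ref{sec:hilbert}, determines the right side of \eqref{eq:genLCS}.

\begin{theorem}\label{thm:hilbert}
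For every $r \geq 2$,
$$
\sum_{n \geq 0} \Abar_n(t)\,\frac{z^n}{n!}
=\Big((1+t)(1-rtz)^{1/r}-t(1-tz)\Big)^{-1/t}.
$$
In particular, $\Abar_n(t)$ has degree $\lfloor 3n/2 \rfloor-1$ for $n \geq 2$.
\end{theorem}

Our main result, proven in Sections~\ref{sec:D8} and \ref{sec:large}, uses this series to answer the Question in the negative.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{itemize}
\item[(i)] The holonomy algebra is not Koszul in type $D_n$ for any $n \geq 8$, nor in type $E_8$. In type $D_8$, formula \eqref{eq:genLCS} is false.
\item[(ii)] For every $r \geq 2$, the holonomy algebra of $G(r,r,n)$ is not Koszul once $n$ is sufficiently large.
\end{itemize}
\end{theorem}

The other groups in the infinite family $G(r,p,n)$ have supersolvable reflection arrangements. Hence for fixed $r$ and $p$, {\it the holonomy algebras of the groups $G(r,p,n)$ are Koszul for all $n$ if and only if $r=1$ or $p<r$}.

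\subsection*{Growth of the lower central series}
In the absence of an exact formula, one can ask for the behavior of $\phi_k$ for large $k$; this question is raised for general arrangements in \cite{Farkas}. Define the {\it growth rate}
$$
\rho:=\limsup_{k \to \infty}\ \phi_k^{1/k}.
$$
The exponents of $D_n$ are $(m_1,\ldots,m_n)=(1,3,\ldots,2n-3,\,n-1)$, so \eqref{eq:LCS} would predict $\rho=2n-3$. Our last result, proven in Section~\ref{sec:growth}, shows that this prediction is wrong even asymptotically. Here and below, inequalities between power series are coefficientwise.

\begin{theorem}\label{thm:growth}
In type $D_n$ with $n \geq 4$, the following hold.
\begin{itemize}
\item[(i)] One has $U_n(t) \leq 1/A_n(-t)$, and $\rho<2n-3$.
\item[(ii)] Formula \eqref{eq:genLCS} holds modulo $t^5$, so that
$\phi_4=\frac14\sum_{i=1}^n(m_i^4-m_i^2)-3\binom{n}{4}$.
\item[(iii)] For $n=4$ one has $\frac92 \leq \rho<5$.
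\end{itemize}
\end{theorem}

By (iii), the left side of \eqref{eq:LCS} in type $D_4$ is not a finite product $\prod_j(1-jt)^{e_j}$ with $j, e_j \in \Z$. Products of this form do occur for all supersolvable arrangements, for decomposable arrangements \cite{PS}, and for all subarrangements of type $A$ \cite{LS}.

\medskip

We make three comments on the scope of these results.
\begin{itemize}
\item Failure of Koszulness is often established by a machine computation of a syzygy of low degree, as in \cite{CG, Roos}. Our obstruction is instead the position of the zeros of $\Abar_n(-t)$, and every computation below can be checked by hand.
\item By Theorem~\ref{thm:growth}(ii), the failure in type $D$ is not visible in degree four, the first degree in which it could occur.
\item We do not decide whether the holonomy algebra is Koszul in types $D_4,\ldots,D_7$, and we do not obtain an exact formula for all $\phi_k$.
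\end{itemize}

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:background} recalls the three algebras, and describes the arrangements $\A_n$ in terms of graphs. \medskip
\item Section~\ref{sec:hilbert} proves Theorem~\ref{thm:hilbert}. It exhibits linearly independent monomials in $\Abar_n$, and matches their number with a recursive upper bound. \medskip
\item Section~\ref{sec:D8} proves Theorem~\ref{thm:main}(i) by locating the zeros of one polynomial. \medskip
\item Section~\ref{sec:large} proves Theorem~\ref{thm:main}(ii) by passing to a scaling limit in $n$. \medskip
\item Section~\ref{sec:growth} proves Theorem~\ref{thm:growth} by working directly in the holonomy Lie algebra. \medskip
\item Appendix~\ref{appendix} records the arithmetic needed in Section~\ref{sec:D8}.
\end{itemize}

\section{Background}\label{sec:background}

All algebras are over $\Q$. General references are Orlik and Terao \cite{OT} for arrangements, and Polishchuk and Positselski \cite{PP} for Koszul algebras.

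\subsection{Orlik--Solomon and holonomy algebras}
The algebra $A=A(\A)$ is the exterior algebra on generators $\omega_H$, for $H \in \A$, modulo the relations
\begin{equation}\label{eq:OS}
\sum_{i=1}^s(-1)^i\,\omega_{H_1}\cdots\widehat{\omega_{H_i}}\cdots\omega_{H_s}=0
\end{equation}
for all linearly dependent sets $\{H_1,\ldots,H_s\}$. A monomial is nonzero in $A$ exactly when its hyperplanes are independent. The top degree component $A^{\mathrm{top}}$ is therefore spanned by the monomials of the {\it bases}, meaning the maximal independent sets. The quadratic closure $\Abar$ has only the relations
\begin{equation}\label{eq:three-term}
\omega_H\omega_{H'}+\omega_{H'}\omega_{H''}+\omega_{H''}\omega_H=0
\end{equation}
for dependent triples $\{H,H',H''\}$.

The {\it holonomy Lie algebra} $\hh=\hh(\A)$ has generators $\tau_H$ of degree one, and relations
$$
\Big[\tau_H,\ \sum_{H' \supset X}\tau_{H'}\Big]=0
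$$
for each codimension two intersection $X$ and each $H \supset X$. Its enveloping algebra is $U$. Kohno \cite{Kohno83} proved that $\phi_k=\dim \hh_k$, which gives \eqref{eq:PBW}. In particular, for $0<t<1$ the series $U(t)$ converges if and only if $\sum_k\phi_kt^k$ does.

Put $e_{ij}:=\dim\Ext_U^{i,j}(\Q,\Q)$, where $j$ is the internal degree. Then $1/U(t)=\sum_{i,j}(-1)^ie_{ij}t^j$. Since $U$ is the quadratic dual of $\Abar$ \cite{SY}, one has $\sum_ie_{ii}t^i=\Abar(t)$, and an off-diagonal $e_{ij}$ can be nonzero only for $3 \leq i<j$; see \cite[Ch.~1, 2]{PP}. Hence
\begin{equation}\label{eq:degree-four}
U(t)=\frac{1}{\Abar(-t)}+e_{34}\,t^4+O(t^5).
\end{equation}
The algebra $U$ is {\it Koszul} if $e_{ij}=0$ whenever $i \neq j$, and then \eqref{eq:genLCS} holds.

We will also use {\it Pringsheim's theorem}: if a rational function has nonnegative Taylor coefficients at $0$ and finite radius of convergence $t_0$, then $t_0$ is a pole.

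\subsection{Monomial arrangements and graphs}\label{sec:graphs}
Regard the hyperplane $x_i=\zeta x_j$ as an edge joining the vertices $i,j$ of $[n]:=\{1,\ldots,n\}$, and denote its generator by $\omega_{ij}^\zeta=\omega_{ji}^{1/\zeta}$. Any two vertices are joined by $r$ parallel edges, and squarefree monomials become multigraphs on $[n]$. A cycle is {\it balanced} if the product of the labels $\zeta$ read around it is $1$. We need three standard facts; see \cite{Zaslavsky} and \cite[Ch.~6]{OT}.
\begin{itemize}
\item A set of edges is independent if and only if each connected component is a tree or has a single cycle, which is unbalanced. For $n \geq 2$, the bases are the independent sets in which every component has a cycle.
\item The dependent triples are the balanced triangles and the triples of parallel edges.
\item For $n \geq 2$ one has
\begin{equation}\label{eq:poincare}
A_n(t)=\big(1+(n-1)(r-1)t\big)\prod_{i=0}^{n-2}\big(1+(ir+1)t\big).
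\end{equation}
\end{itemize}
Taking leading coefficients in \eqref{eq:poincare} and applying the binomial theorem gives
\begin{equation}\label{eq:psi}
\psi(u):=\sum_{n \geq 2}\dim A_n^{\mathrm{top}}\,\frac{u^n}{n!}=(1-u)(1-ru)^{-1/r}-1.
\end{equation}

Let $P_j$ denote the Orlik--Solomon algebra of the braid arrangement on $j$ points. It has one generator for each edge of the complete graph, it is defined by the relations \eqref{eq:three-term} for triangles, and its nonzero monomials are the forests. Its Hilbert series is $P_j(t)=\prod_{i=0}^{j-1}(1+it)$.

\subsection{Retracts and the removal of a vertex}
Call a subarrangement $\B \subset \A$ {\it closed} if it contains every dependent triple of $\A$ that has two members in $\B$. The following lemma is well known.

\begin{lemma}\label{lem:retract}
If $\B$ is closed in $\A$, then $\hh(\B)$ is a retract of $\hh(\A)$. In particular, if $U(\A)$ is Koszul then so is $U(\B)$.
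\end{lemma}

\begin{proof}
By closedness, the defining relations of $\hh(\B)$ are among those of $\hh(\A)$, giving a map $\hh(\B) \to \hh(\A)$. Sending $\tau_H$ to $0$ for $H \notin \B$ defines a left inverse. So the bigraded $\Ext$ groups of $U(\B)$ are direct summands of those of $U(\A)$.
\end{proof}

For example, $\A_{n-1}$ is closed in $\A_n$. Write $\hh_n:=\hh(\A_n)$, and let $\nn_n \subset \hh_n$ be the subalgebra generated by the $r(n-1)$ edges at the vertex $n$. If $H'$ is such an edge and $H$ is not, then $[\tau_H,\tau_{H'}]$ is either $0$ or $[\tau_{H'},\tau_{H''}]$, where $H''$ completes a balanced triangle. Thus $\nn_n$ is an ideal, and it is the kernel of the retraction $\hh_n \to \hh_{n-1}$. Consequently
\begin{equation}\label{eq:tower}
U_n(t)=\prod_{k=2}^n U(\nn_k)(t)\ \leq\ \prod_{k=2}^n\frac{1}{1-r(k-1)t}.
\end{equation}

\section{Proof of Theorem~\ref{thm:hilbert}: the Hilbert series of the quadratic closure}\label{sec:hilbert}

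Throughout this section, set
$$
\Theta:=(1+t)(1-rtz)^{1/r}-t(1-tz)=(1-rtz)^{1/r}\big(1-t\,\psi(tz)\big).
$$
The assertion to be proven is that $\sum_n\Abar_n(t)z^n/n!=\Theta^{-1/t}$. We prove the two inequalities separately.

\subsection{Linearly independent monomials}
The {\it cyclomatic number} of a multigraph on $[n]$ is
$$
\#\{\text{edges}\}-n+\#\{\text{connected components}\}.
$$
When a relation \eqref{eq:three-term} is multiplied by a monomial, all surviving terms have the same components and the same number of edges. Hence $\Abar_n$ is graded by cyclomatic number. We borrow this device from Aguiar, Brauner and Reiner \cite[\S6.3]{ABR}, who use it for an associated graded form of the Varchenko--Gelfand ring of type $B$. In $A_n$, by contrast, two cycles can be traded for one.

\begin{lemma}\label{lem:connected}
For $n \geq 2$, the space $A_n^{\mathrm{top}}$ is spanned by the connected bases.
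\end{lemma}

\begin{proof}
Suppose that a basis has two different components, with cycles $C$ and $C'$. Let $e$ be an edge from a vertex of $C$ to a vertex of $C'$. The set $C \cup C' \cup \{e\}$ is dependent. Its relation \eqref{eq:OS} expresses the given monomial through monomials in which one edge of $C \cup C'$ has been replaced by $e$. These have fewer components, and we conclude by induction.
\end{proof}

\begin{definition}
A {\it frame} $\Psi$ is a set partition of $[n]$ in which each block $B$ is declared either {\it full} or {\it balanced}, and carries an arrangement $\A_B$ as follows.
\begin{itemize}
\item A full block has $|B| \geq 2$, and $\A_B$ consists of all edges within $B$.
\item For a balanced block, $\A_B=\{\zeta_ix_i=\zeta_jx_j: i \neq j \text{ in } B\}$ for some $r$th roots of unity $\zeta_i$. This is one of $r^{|B|-1}$ copies of the braid arrangement, and the choice of copy is part of the frame.
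\end{itemize}
Let $\A_\Psi$ be the union of the $\A_B$, and let $j(\Psi)$ be the number of full blocks.
\end{definition}

Fix a frame $\Psi$ with $j=j(\Psi)$, and index the generators $\sigma_{BB'}$ of $P_j$ by pairs of full blocks.

\begin{lemma}\label{lem:pi}
There is a map of graded-commutative algebras $\pi_\Psi:\Abar_n \to A(\A_\Psi)\otimes P_j$ with
$$
\pi_\Psi(\omega_H)=
\begin{cases}
\omega_H\otimes 1&\text{if } H \in \A_\Psi,\\
1\otimes\sigma_{BB'}&\text{if } H \text{ joins two different full blocks } B,B',\\
0&\text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
The left side of \eqref{eq:three-term} vanishes whenever two of its three entries are equal, and in particular when two are zero. Consider a dependent triple of $\A_n$. If it lies within one block, then either it is contained in $\A_\Psi$, or at least two of its edges map to zero. If it meets exactly two blocks, then two of its edges run between them and have equal images. If it meets three blocks, then either all three are full and it maps to a triangle in $P_j$, or two of its edges map to zero. In each case the relation is preserved.
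\end{proof}

By Lemma~\ref{lem:connected}, we may choose a basis of $A(\A_\Psi)^{\mathrm{top}}=\bigotimes_BA(\A_B)^{\mathrm{top}}$ consisting of monomials $m_1$ which are connected on each block. Such an $m_1$ is a tree on each balanced block, and has exactly one cycle on each full block. Choose also a basis of $P_j$ consisting of forests $m_2$. For each pair $(m_1,m_2)$, lift $m_2$ to a monomial $\widetilde m_2$ of $\Abar_n$ by replacing each $\sigma_{BB'}$ with an edge {\it from a vertex on the cycle of $m_1$ in $B$ to a vertex on the cycle of $m_1$ in $B'$}.

\begin{prop}\label{prop:independent}
The monomials $m_1\widetilde m_2$, taken over all frames $\Psi$ and all pairs $(m_1,m_2)$, are linearly independent in $\Abar_n$.
\end{prop}

\begin{proof}
The monomial $m=m_1\widetilde m_2$ has cyclomatic number $j(\Psi)$, so it suffices to treat the frames with a fixed value $j(\Psi)=j$. For such a frame $\Psi'$, let $\bar\pi_{\Psi'}$ be $\pi_{\Psi'}$ followed by the projection onto $A(\A_{\Psi'})^{\mathrm{top}}\otimes P_j$. Since $\bar\pi_\Psi(m)=m_1\otimes m_2$, we need only show that $\bar\pi_{\Psi'}(m) \neq 0$ forces $\Psi'=\Psi$.

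Suppose then that $\bar\pi_{\Psi'}(m) \neq 0$. The edges of $m$ split into a basis $m_1'$ of $\A_{\Psi'}$ and a set $m_2'$ that forms a forest on the full blocks of $\Psi'$. Every component of $m_1'$ in a full block contains a cycle. There are $j$ full blocks and $m$ has only $j$ cycles, so $m_1'$ is connected on each block. It follows that $m_2'$ has $j-c$ edges, where $c$ is the number of components of $m$ containing a cycle. Moreover, each edge of $m_2'$ is a bridge of $m$ having a cycle on both sides.

By the choice of endpoints for $\widetilde m_2$, any bridge of $m$ lying in $m_1$ has a tree on one side. Hence $m_2' \subseteq \widetilde m_2$. As $\widetilde m_2$ also has $j-c$ edges, we obtain $m_2'=\widetilde m_2$ and $m_1'=m_1$. Finally, $m_1$ determines the frame: its components are the blocks, those with a cycle are the full ones, and a spanning tree determines $\A_B$ on a balanced block.
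\end{proof}

A balanced block of size $k$ contributes $r^{k-1}(k-1)!$ monomials of degree $k-1$. By the exponential formula and \eqref{eq:psi}, the monomials of Proposition~\ref{prop:independent} have generating function
\begin{equation}\label{eq:count}
\exp\Big(\sum_{k \geq 1}\frac{(rt)^{k-1}z^k}{k}\Big)\sum_{j \geq 0}P_j(t)\frac{\psi(tz)^j}{j!}
=(1-rtz)^{-1/(rt)}\big(1-t\,\psi(tz)\big)^{-1/t}=\Theta^{-1/t}.
\end{equation}

\subsection{A recursive upper bound}
To obtain a recursion, we enlarge the family of algebras.

\begin{definition}
For $a,b \geq 0$, declare $b$ of the vertices in $[a+b]$ to be {\it neutral}. Let $\Abar_{a,b}$ be the quotient of $\Abar_{a+b}$ by the relations $\omega_{ij}^\zeta=\omega_{ij}^\eta$, for all $\zeta,\eta$ and all pairs $\{i,j\}$ containing a neutral vertex.
\end{definition}

Thus $\Abar_{n,0}=\Abar_n$ and $\Abar_{0,b}=P_b$.

\begin{prop}\label{prop:recursion}
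For $a \geq 1$ one has
$$
\Abar_{a,b}(t)\ \leq\ \big(1+(r(a-1)+b)t\big)\,\Abar_{a-1,b}(t)+(r-1)(a-1)\,t^2\,\Abar_{a-2,b+1}(t),
$$
where the last term is absent for $a=1$.
\end{prop}

\begin{proof}
Let $n=a+b$, and assume that the vertex $n$ is not neutral. Let $R \subset \Abar_{a,b}$ be the subalgebra generated by the edges avoiding $n$; it is a quotient of $\Abar_{a-1,b}$. Let $M$ be the $R$-submodule generated by $1$ and the edges at $n$. These edges give $r(a-1)+b$ generators, so the Hilbert series of $M$ is bounded by the first term.

Two edges at $n$ with different other endpoints lie in a balanced triangle, so \eqref{eq:three-term} places their product in $M$. A product of three parallel edges is zero, again by \eqref{eq:three-term}. By induction on the number of edges at $n$, the $R$-module $\Abar_{a,b}/M$ is therefore generated by the products $\omega_{in}^\zeta\omega_{in}^\eta$ with $i$ not neutral. Fix a primitive $r$th root of unity $\xi$. For parallel edges, \eqref{eq:three-term} reads $\omega_H\omega_{H''}=\omega_H\omega_{H'}+\omega_{H'}\omega_{H''}$. So the following $(r-1)(a-1)$ generators suffice:
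$$
\delta_i^\zeta:=\omega_{in}^\zeta\,\omega_{in}^{\xi\zeta},
\qquad \zeta \in \{1,\xi,\ldots,\xi^{r-2}\}, \quad i \neq n \text{ not neutral}.
$$

Fix one of them, along with a vertex $j \neq i,n$ and an $r$th root of unity $\eta$. Abbreviate
$$
p=\omega_{in}^\zeta,\qquad q=\omega_{in}^{\xi\zeta},\qquad
\alpha=\omega_{ij}^\eta,\qquad \beta=\omega_{ij}^{\xi\eta},\qquad \gamma=\omega_{jn}^{\zeta/\eta}.
$$
The triangles $\{\alpha,\gamma,p\}$ and $\{\beta,\gamma,q\}$ are balanced, so $p\gamma=\alpha\gamma-\alpha p$ and $q\gamma=\beta\gamma-\beta q$. Expanding $pq\gamma$ with each of these in turn gives
$$
\alpha q\gamma+\alpha pq=pq\gamma=-\beta p\gamma+\beta pq,
\qquad\text{whence}\qquad
(\beta-\alpha)\,\delta_i^\zeta=\alpha\,q\gamma+\beta\,p\gamma \in M.
$$
As $\eta$ varies, the elements $\beta-\alpha$ span all differences of parallel edges between $i$ and $j$. Hence $R$ acts on the class of $\delta_i^\zeta$ through the quotient in which $i$ has become neutral. That is a quotient of $\Abar_{a-2,b+1}$, which gives the second term.
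\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Define $h_{a,b}(t)$ by $K_b:=\sum_ah_{a,b}(t)z^a/a!=P_b(t)\,\Theta^{-b-1/t}$. Differentiating in $z$ gives $(1-rtz)\Theta'=-t\,\Theta-(r-1)t^3z$. Since $K_{b+1}=(1+bt)K_b/\Theta$, this yields
$$
(1-rtz)K_b'=(1+bt)K_b+(r-1)t^2z\,K_{b+1}.
$$
Comparing coefficients, the $h_{a,b}$ satisfy the recursion of Proposition~\ref{prop:recursion} with equality, and $h_{0,b}=P_b(t)$. By induction $\Abar_{a,b}(t) \leq h_{a,b}(t)$. For $b=0$ this is the inequality opposite to the one given by \eqref{eq:count}.

The monomials of Proposition~\ref{prop:independent} are therefore a basis. Those of largest degree come from frames with $\lfloor n/2\rfloor$ full blocks covering $[n]$, and have degree $n+\lfloor n/2\rfloor-1$.
\end{proof}

The terms with $j \leq 1$ in \eqref{eq:count} add up to $(1-tz)(1-rtz)^{-(1+t)/(rt)}$, the generating function of the polynomials $A_n(t)$. So the theorem may be restated as
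\begin{equation}\label{eq:explicit}
\Abar_n(t)=A_n(t)+\sum_{j \geq 2}\ \sum_{k=2j}^n\binom{n}{k}\,c_{k,j}\,t^k\,P_j(t)\,P_{n-k}(rt),
\qquad\text{where } \frac{\psi(u)^j}{j!}=\sum_kc_{k,j}\frac{u^k}{k!}.
\end{equation}

\begin{example}\label{ex:D4}
In type $D_4$, three frames have two full blocks. The frame $\{1,2\},\{3,4\}$ contributes the monomials
$$
\omega_{12}^+\omega_{12}^-\omega_{34}^+\omega_{34}^-
\qquad\text{and}\qquad
\omega_{12}^+\omega_{12}^-\omega_{34}^+\omega_{34}^-\,\omega_{13}^+.
$$
Thus $\Abar_4(t)=A_4(t)+3t^4(1+t)=(1+t)(1+11t+39t^2+45t^3+3t^4)$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}(i): types $D_n$ and $E_8$}\label{sec:D8}

Here is the assertion again.

\vskip.1in
\noindent
{\bf Theorem~\ref{thm:main}(i).}
{\it The holonomy algebra is not Koszul in type $D_n$ for any $n \geq 8$, nor in type $E_8$. In type $D_8$, formula \eqref{eq:genLCS} is false.}
\vskip.1in

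\begin{proof}
Take $r=2$. Evaluating \eqref{eq:explicit}, as is done in Appendix~\ref{appendix}, gives $x^{11}\Abar_8(-1/x)=(x-1)\,q(x)$, where
\begin{equation}\label{eq:q}
\begin{aligned}
q(x)={}&x^{10}-55x^9+1261x^8-15595x^7+112309x^6-472765x^5\\
&+1097439x^4-1193745x^3+375690x^2-39585x+630.
\end{aligned}
\end{equation}
Its Taylor expansion at $12$ can be grouped as follows:
\begin{equation}\label{eq:taylor}
\begin{aligned}
q(12-s)={}&\big(463050-2140575s+2500000s^2\big)\\
&+s^2\big(6384038-9964959s+5150979s^2-1483835s^3\big)\\
&+s^6\big(257881-27701s+1801s^2-65s^3+s^4\big).
\end{aligned}
\end{equation}
We claim that $q>0$ on $[11,\infty)$, that is, for $s \leq 1$. For $s \leq 0$ every term is nonnegative and the constant term is positive. Let $0 \leq s \leq 1$. The first bracket in \eqref{eq:taylor} is positive because its discriminant is negative. The second is decreasing, because its derivative has negative discriminant, and it equals $86223$ at $s=1$. The third is visibly positive. This proves the claim.

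Suppose that \eqref{eq:genLCS} holds in type $D_8$. Then $1/\Abar_8(-t)=U_8(t)$ has nonnegative coefficients. By Pringsheim's theorem, the largest modulus of a zero of $(x-1)q(x)$ is itself a zero, and by the claim it is less than $11$. So every complex zero $\lambda$ of $q$ has real part less than $11$, whence $|11-\lambda|<|12-\lambda|$. Taking the product over all zeros gives $q(11)<q(12)$. But
$$
q(11)=1140615>463050=q(12).
$$
Hence \eqref{eq:genLCS} fails, and $U_8$ is not Koszul.

The arrangement of type $D_8$ is closed in that of type $D_n$ for $n \geq 8$. It is also closed in that of type $E_8$. Indeed, the roots of $D_8$ are the roots of $E_8$ with integer coordinates, and a dependent triple in $E_8$ has the form $\{\alpha,\beta,\alpha\pm\beta\}$ up to signs. Lemma~\ref{lem:retract} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii): a scaling limit}\label{sec:large}

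Fix $r \geq 2$. The strategy is as follows. If every $U_n$ were Koszul, then the derivatives in $x$ of $-\log\Abar_n(-1/x)$ would alternate in sign. We find a limit of these functions as $n \to \infty$, and show that its derivatives do not alternate. The first step is a probabilistic form of Theorem~\ref{thm:hilbert}. Put
$$
p_n(x):=x^n\Abar_n(-1/x),
\qquad
f_n(y):=y(y-r)\cdots\big(y-(n-1)r\big).
$$

\begin{lemma}\label{lem:expectation}
Let $x$ be a positive integer. Let $S$ be a sum of $x$ independent random variables, each taking the values $0,1,r$ with probabilities $\frac{r-1}{rx},\ 1-\frac1x,\ \frac{1}{rx}$. Then $p_n(x)$ is the expectation of $f_n(S)$.
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:hilbert}, replace $t$ by $-1/x$ and $z$ by $xz$, and set $s=(1+rz)^{1/r}$. This gives
$$
\sum_np_n(x)\frac{z^n}{n!}=\Big(\frac{r-1}{rx}+\Big(1-\frac1x\Big)s+\frac{s^r}{rx}\Big)^x,
$$
which is the expectation of $s^S$. Now use $s^y=\sum_nf_n(y)z^n/n!$.
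\end{proof}

Let $\theta:=1-1/r$ and $N:=n^{\theta/(1+\theta)}$, so that $(n/N)^\theta=N$. For $b>0$ define
$$
\ell(b):=b\log b-b,
\qquad
\Lambda(b):=\min_{c \geq 0}\big(\ell(b+\theta c)+c\log(rc)-c\big).
$$

\begin{prop}\label{prop:limit}
Fix $b>0$. Let $m=bN+O(1)$ be an integer, and put $x=r(n+m)$. Then $p_n(x)>0$ for large $n$, and as $n \to \infty$,
$$
-\log\Abar_n(-1/x)=\log\frac{n^n}{n!}+\Big(1+\log\frac Nn\Big)m+N\Lambda(b)+o(N).
$$
\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), assuming Proposition~\ref{prop:limit}]
By Lemma~\ref{lem:retract}, it suffices to show that the $U_n$ are not all Koszul. Suppose that they are. By \eqref{eq:PBW} and \eqref{eq:tower}, for $x>r(n-1)$ there is a convergent expansion
$$
-\log\Abar_n(-1/x)=\log U_n(1/x)=\sum_{k,d \geq 1}\frac{\phi_k}{d}\,x^{-kd}.
$$
So the $k$th forward difference of this function, with any positive step, is zero or has sign $(-1)^k$. Fix $b,h>0$ and $k \geq 2$, and take this difference at the points $x=r(n+m)$ with $m=\lfloor bN\rfloor+i\lfloor hN\rfloor$ for $0 \leq i \leq k$. The terms of Proposition~\ref{prop:limit} that are affine in $m$ cancel. Dividing by $N$ and letting $n \to \infty$ gives
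\begin{equation}\label{eq:differences}
\sum_{i=0}^k(-1)^i\binom ki\Lambda(b+ih) \geq 0.
\end{equation}

The minimum defining $\Lambda(b)$ is attained where $rc=u^{-\theta}$, with $u:=b+\theta c$. Therefore
\begin{equation}\label{eq:Lambda}
b=u-\frac{\theta}{r}\,u^{-\theta},
\qquad
\Lambda'(b)=\log u,
\qquad
\Lambda''(b)=\Big(u+\frac{\theta^2}{r}\,u^{-\theta}\Big)^{-1}.
\end{equation}
The map $u \mapsto b$ is an analytic diffeomorphism from $(0,\infty)$ onto $\R$. So \eqref{eq:Lambda} extends $\Lambda''$ to a positive real-analytic function $g$ on all of $\R$, and $g(b) \to 0$ as $b \to -\infty$.

Letting $h \to 0$ in \eqref{eq:differences} shows that $(-1)^kg^{(k)} \geq 0$ on $(0,\infty)$ for every $k \geq 0$. If all these inequalities hold on $(b_0,\infty)$, then they hold at $b_0$ by continuity. They then persist on an interval to the left of $b_0$, since within the radius of convergence at $b_0$ one has
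$$
(-1)^kg^{(k)}(b_0-\varepsilon)=\sum_{i \geq 0}(-1)^{k+i}g^{(k+i)}(b_0)\,\frac{\varepsilon^i}{i!}.
$$
Hence they hold on all of $\R$. In particular $g$ is nonincreasing, which is impossible for a positive function tending to $0$ at $-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We estimate $x^n/f_n(x)$ and $p_n(x)/f_n(x)$ separately. Note that $N^2/n=o(N)$.

\vskip.1in
\noindent
{\sf Step 1.} One has $f_n(x)=r^n(n+m)!/m!$. Moreover,
\begin{align*}
n\log(n+m)&=n\log n+m+o(N),\\
\log(n+m)!&=\log n!+m\log n+o(N),\\
\log m!&=m\log N+N\ell(b)+o(N).
\end{align*}
Combining these gives
\begin{equation}\label{eq:step1}
\log\frac{x^n}{f_n(x)}=\log\frac{n^n}{n!}+\Big(1+\log\frac Nn\Big)m+N\ell(b)+o(N).
\end{equation}

\vskip.1in
\noindent
{\sf Step 2.} Put
$$
T_j:=\frac{f_n\big(x+(r-1)j\big)}{r^j\,j!\,f_n(x)}.
$$
We claim that for every $0 \leq j \leq x$,
\begin{equation}\label{eq:sandwich}
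\tfrac14\Big(1-\frac jx\Big)^jT_j-1\ \leq\ \frac{p_n(x)}{f_n(x)}\ \leq\ \sum_{i \geq 0}T_i.
\end{equation}
Indeed, $|f_n| \leq r^nn!=f_n(rn)$ on $[0,rn]$, and $f_n$ is increasing on $[rn,\infty)$. In Lemma~\ref{lem:expectation}, the probability that exactly $i$ summands equal $r$ is at most $1/(r^ii!)$, and in that event $0 \leq S \leq x+(r-1)i$. This gives the upper bound. The event that $j$ summands equal $r$ and all others equal $1$ has probability
$$
\binom xj(rx)^{-j}\Big(1-\frac1x\Big)^{x-j}\ \geq\ \frac{(1-j/x)^j}{4\,r^jj!},
$$
and outside this event $f_n(S) \geq -f_n(x)$. This gives the lower bound.

\vskip.1in
\noindent
{\sf Step 3.} The ratio
$$
\frac{T_{j+1}}{T_j}=\frac{1}{r(j+1)}\prod_{i=1}^n\Big(1+\frac{\theta}{m+\theta j+i}\Big)
$$
decreases in $j$. For any fixed $C$, and uniformly for $0 \leq j \leq CN$, the product here equals
$$
(1+o(1))\Big(\frac{n}{m+\theta j}\Big)^\theta=(1+o(1))\,N\Big(b+\frac{\theta j}{N}\Big)^{-\theta}.
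$$
Summing logarithms and applying Stirling's formula to $j!$, we obtain uniformly in this range
$$
\log T_j=N\,\Gamma(j/N)+o(N),
\qquad\text{where }\ \Gamma(c):=c-c\log(rc)-\ell(b+\theta c)+\ell(b).
$$
The function $\Gamma$ is concave, with $\Gamma(0)=0$, and its derivative decreases from $+\infty$ to $-\infty$. So its maximum $\ell(b)-\Lambda(b)$ is positive, and is attained at some $c_0>0$. Choose $C>c_0$ with $\Gamma'(C)<-1$. For large $n$ one then has $T_{j+1}/T_j<\frac12$ for all $j \geq CN$, so the terms beyond $CN$ do not affect the exponential order of $\sum_iT_i$. Taking $j=\lfloor c_0N\rfloor$ in \eqref{eq:sandwich} now gives
$$
\log\frac{p_n(x)}{f_n(x)}=N\big(\ell(b)-\Lambda(b)\big)+o(N).
$$
Subtracting this from \eqref{eq:step1} proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}: growth in type $D$}\label{sec:growth}

We restate the theorem for convenience.

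\vskip.1in
\noindent
{\bf Theorem~\ref{thm:growth}.}
{\it In type $D_n$ with $n \geq 4$, the following hold.
\begin{itemize}
\item[(i)] One has $U_n(t) \leq 1/A_n(-t)$, and $\rho<2n-3$.
\item[(ii)] Formula \eqref{eq:genLCS} holds modulo $t^5$, so that
$\phi_4=\frac14\sum_{i=1}^n(m_i^4-m_i^2)-3\binom{n}{4}$.
\item[(iii)] For $n=4$ one has $\frac92 \leq \rho<5$.
\end{itemize}}
\vskip.1in

Take $r=2$, and write $\tau_{ij}^\pm$ for the generator of $\hh_n$ attached to $x_i=\pm x_j$. Put $a=n-1$. The ideal $\nn_n$ is generated by $X_i:=\tau_{in}^+$ and $Y_i:=\tau_{in}^-$ for $1 \leq i \leq a$. The defining relations of $\hh_n$ that involve these generators say that $R_i:=[X_i,Y_i]$ vanishes, that $\tau_{ij}^\pm$ commutes with $X_k,Y_k$ for $k \neq i,j$, and that
\begin{equation}\label{eq:action}
\begin{aligned}
[\tau_{ij}^+,X_i]&=[X_i,X_j], &\qquad [\tau_{ij}^+,Y_i]&=[Y_i,Y_j],\\
[\tau_{ij}^-,X_i]&=[X_i,Y_j], & [\tau_{ij}^-,Y_i]&=[Y_i,X_j]
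\end{aligned}
\end{equation}
for distinct $i,j \leq a$.

Let $F$ be the free Lie algebra on the $X_i$ and $Y_i$, and let $\partial_{ij}^\pm$ be the derivation of $F$ given by the same rules as $\ad\tau_{ij}^\pm$. Setting $C_{ij}:=[X_i,[Y_i,X_j-Y_j]]$, the Jacobi identity gives three identities in $F$:
\begin{equation}\label{eq:identities}
\partial_{ij}^+R_i=[R_i,X_j]-C_{ij},
\qquad
\partial_{ij}^-R_i=[R_i,Y_j]+C_{ij},
\qquad
[\partial_{ij}^+,\partial_{ij}^-]X_i=[X_i,R_j]+C_{ij}.
\end{equation}
In particular, $C_{ij}=0$ in $\nn_n$.

\subsection{The upper bound}
We eliminate the generators $X_i$, in the manner of Lazard elimination.

\begin{prop}\label{prop:upper}
For $a=n-1 \geq 1$, put $\beta_a(t):=at/(1-(a-1)t)$. Then
$$
U(\nn_n)(t)\ \leq\ \frac{1}{1-at}\cdot\frac{1}{1-\beta_a(t)+3\binom a3t^4}
\ \leq\ \frac{1-(a-1)t}{(1-at)(1-(2a-1)t)}.
$$
\end{prop}

\begin{proof}
Let $\ii$ be the ideal of $\nn_n$ generated by the $Y_i$. By \eqref{eq:action}, it is stable under each $\ad\tau_{ij}^\pm$. The quotient $\nn_n/\ii$ has $a$ generators, which accounts for the factor $1/(1-at)$. It remains to bound $U(\ii)(t)$.

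\vskip.1in
\noindent
{\sf Generators of $\ii$.} The free associative algebra on $X_1,\ldots,X_a$ acts on $\ii/[\ii,\ii]$, and this module is generated by the $Y_i$. Let $L$ be the left ideal annihilating the class of $Y_i$. It contains $X_i$. It is stable under each $\partial_{ij}^+$, because $[\tau_{ij}^+,Y_i]$ lies in $[\ii,\ii]$.

We show by induction on length that every word containing $X_i$ lies in $L$. If $X_i$ occurs after the first position, this holds because $L$ is a left ideal. Otherwise the word is $X_i$, or it is $X_iX_jw$ with $X_jw$ free of $X_i$. In the latter case,
$$
X_iX_jw=\partial_{ij}^+(X_iw)+X_jX_iw-X_i\,\partial_{ij}^+(w).
$$
Each word in $\partial_{ij}^+(w)$ contains $X_i$ and is shorter than $X_iX_jw$, so all three terms lie in $L$ by induction. Consequently $\ii$ is generated as a Lie algebra by the elements
$$
\ad X_{j_1}\cdots\ad X_{j_s}(Y_i), \qquad s \geq 0, \quad j_1,\ldots,j_s \neq i,
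$$
whose degrees have generating function $\beta_a(t)$.

\vskip.1in
\noindent
{\sf Relations in $\ii$.} Let $i,j,k$ be distinct, with $j<k$. Applying $\ad\tau_{jk}^-$ to $C_{ij}=0$ gives
$$
\big[X_i,\big[Y_i,[X_j,Y_k]+[X_k,Y_j]\big]\big]=0.
$$
Since $X_i$ and $Y_i$ commute, this says that $Y_i$ commutes with
$$
Z_{ijk}:=[X_i,[X_j,Y_k]]+[X_i,[X_k,Y_j]].
$$
Replace the generator $[X_i,[X_j,Y_k]]$ by $Z_{ijk}$, for each of the $3\binom a3$ such triples. Then $U(\ii)$ is spanned by the words in the generators having no factor $Z_{ijk}Y_i$. These factors have degree $4$ and cannot overlap. By inclusion-exclusion, the words avoiding them have generating function
\begin{equation}\label{eq:W}
W_a(t):=\frac{1}{1-\beta_a(t)+3\binom a3t^4}.
\end{equation}
This proves the first inequality. The second follows on counting all words, that is, from $W_a(t) \leq 1/(1-\beta_a(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(i),(ii)]
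Multiply the inequalities of Proposition~\ref{prop:upper} for $a=1,\ldots,n-1$. By \eqref{eq:tower} and \eqref{eq:poincare}, the result is
\begin{equation}\label{eq:product-bound}
U_n(t)\ \leq\ \prod_{a=1}^{n-1}\frac{W_a(t)}{1-at}\ \leq\ \frac{1}{A_n(-t)}.
\end{equation}
One has $\beta_a \leq 1$ on the interval $[0,\frac1{2a-1}]$. For $a \geq 3$, the denominator in \eqref{eq:W} is therefore positive on this interval, and Pringsheim's theorem shows that $W_a$ has radius of convergence greater than $\frac{1}{2a-1}$. Apply this with $a=n-1$. The other factors of the middle product in \eqref{eq:product-bound} have radius at least $\frac{1}{2n-5}$. Hence $U_n(t)$ has radius greater than $\frac1{2n-3}$, proving (i).

Since $\sum_{a<n}\binom a3=\binom n4$, the middle product in \eqref{eq:product-bound} is $1/A_n(-t)-3\binom n4t^4$ modulo $t^5$. By \eqref{eq:explicit}, so is $1/\Abar_n(-t)$. Comparing with \eqref{eq:degree-four} forces $e_{34}=0$, so \eqref{eq:genLCS} holds modulo $t^5$. The value of $\phi_4$ follows from $A_n(-t)=\prod_i(1-m_it)$ and Witt's formula $(m^4-m^2)/4$ for the degree four part of a free Lie algebra of rank $m$.
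\end{proof}

\subsection{The lower bound in type $D_4$}
We use the Golod--Shafarevich inequality \cite{GS} in the following form. If a graded algebra $V$ has $d$ generators of degree one, and a graded space of defining relations with Hilbert series at most $\mathsf{R}(t)$, then
\begin{equation}\label{eq:GS}
V(t)\,\big(1-dt+\mathsf{R}(t)\big) \geq 1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(iii)]
The upper bound is part (i). For the lower bound take $a=3$, and let $J$ be the smallest ideal of $F$ that contains $R_1,R_2,R_3$ and is stable under all $\partial_{ij}^\pm$.

\vskip.1in
\noindent
{\sf Step 1: $\nn_4 \cong F/J$.} For two free generators $P,Q$ of $F$, let $\partial_{PQ}$ be the derivation sending $P \mapsto [P,Q]$ and $Q \mapsto [Q,P]$, and killing the other generators. These are the usual derivations satisfying the holonomy relations of the braid arrangement on six points. One has
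$$
\partial_{ij}^+=\partial_{X_iX_j}+\partial_{Y_iY_j},
\qquad
\partial_{ij}^-=\partial_{X_iY_j}+\partial_{Y_iX_j}.
$$
Under this correspondence, a balanced triangle on $\{1,2,3\}$ becomes two disjoint triangles on the six points. So the $\partial_{ij}^\pm$ satisfy the relations of $\hh_3$ that come from triangles. The remaining relations of $\hh_3$ are $[\tau_{ij}^+,\tau_{ij}^-]=0$. By \eqref{eq:identities} and the symmetry exchanging all $X_i$ with $Y_i$, the derivation $[\partial_{ij}^+,\partial_{ij}^-]$ maps $F$ into $J$.

Thus $\hh_3$ acts on $F/J$, and all relations of $\hh_4$ hold in $(F/J)\rtimes\hh_3$. This provides an inverse to the natural surjection $F/J \to \nn_4$.

\vskip.1in
\noindent
{\sf Step 2: counting relations.} A derivation from $F$ into $J$ sends $J \subset [F,F]$ into $[F,J]$. Hence the space $J/[F,J]$ of minimal relations is an $\hh_3$-module, generated by the classes of the $R_i$. As in \cite[\S4.2]{ABR}, pass to generators on which the sign changes of the coordinates act diagonally:
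$$
v_{ij}:=\tau_{ij}^++\tau_{ij}^-,
\qquad
w_{ij}:=\tau_{ij}^+-\tau_{ij}^-.
$$
The triangle relations of $\hh_3$ give $[\tau_{ij}^+,w_{ik}+w_{jk}]=0=[\tau_{ij}^-,w_{jk}-w_{ik}]$. Adding these, and using $[\tau_{ij}^+,\tau_{ij}^-]=0$, we find
\begin{equation}\label{eq:vw}
[v_{ij},w_{jk}]=-[w_{ij},w_{ik}],
\qquad
[v_{ij},w_{ij}]=0.
\end{equation}
So the subalgebra generated by the $w_{ij}$ is an ideal, and $U_3$ is spanned by the products of a word in the $w_{ij}$ with a word in the $v_{ij}$, in that order.

The class of $R_1$ is killed by $v_{12}$ and $v_{13}$, by \eqref{eq:identities}. It is also killed by $v_{23}$ and $w_{23}$, and hence by $[w_{12},w_{13}]$, using \eqref{eq:vw}. The submodule that it generates is therefore spanned by its images under those words in $w_{12},w_{13},w_{23}$ which end neither in $w_{23}$ nor in $w_{12}w_{13}$. The same count applies to $R_2$ and $R_3$. So the Hilbert series of $J/[F,J]$ is at most
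$$
\mathsf{R}(t):=3t^2\,\frac{1-t-t^2}{1-3t}.
$$

\vskip.1in
\noindent
{\sf Step 3.} At $t=\frac29$ the series $\mathsf{R}(t)$ converges, and
$$
1-6t+\mathsf{R}(t)=-\frac13+\frac{236}{729}=-\frac{7}{729}<0.
$$
By \eqref{eq:GS}, the series $U(\nn_4)(t)$ diverges at $t=\frac29$. Hence so does $U_4(t)$, and $\rho \geq \frac92$.
\end{proof}

\begin{remark}
If $U_4$ is Koszul, then by Example~\ref{ex:D4} the growth rate in type $D_4$ is the largest real zero of $x^4-11x^3+39x^2-45x+3$, which is about $4.8$. This is consistent with Theorem~\ref{thm:growth}(iii), but we have not proven it.
\end{remark}

\appendix

\section{The Hilbert series in type $D_8$}\label{appendix}

We evaluate \eqref{eq:explicit} for $r=2$ and $n=8$. Here $c_{k,1}=(k-1)(2k-3)!!$, and $c_{k,j}$ is the sum of $\prod_Bc_{|B|,1}$ over the set partitions of $[k]$ into $j$ blocks $B$ of size at least two:
\begin{center}
\renewcommand{\arraystretch}{1.2}
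\begin{tabular}{|c||r|r|r|r|r|r|r|}\hline
$k$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline\hline
$c_{k,1}$ & 1 & 6 & 45 & 420 & 4725 & 62370 & 945945\\ \hline
$c_{k,2}$ & & & 3 & 60 & 1035 & 18270 & 344295\\ \hline
$c_{k,3}$ & & & & & 15 & 630 & 19530\\ \hline
$c_{k,4}$ & & & & & & & 105\\ \hline
\end{tabular}
\end{center}
Every term of \eqref{eq:explicit} is divisible by $1+t$. After this division, the term $A_8(t)$ contributes
\begin{multline*}
(1+3t)(1+5t)(1+7t)^2(1+9t)(1+11t)(1+13t)\\
=1+55t+1261t^2+15595t^3+112099t^4+466885t^5+1038639t^6+945945t^7,
\end{multline*}
and the terms with $j=2,3,4$ contribute, respectively,
\begin{align*}
&210t^4+5880t^5+58380t^6+241080t^7+344295t^8,\\
&420t^6+6720t^7+31290t^8+39060t^9,\\
&105t^8+525t^9+630t^{10}.
\end{align*}
Adding these four polynomials gives
\begin{multline*}
\frac{\Abar_8(t)}{1+t}=1+55t+1261t^2+15595t^3+112309t^4+472765t^5\\
+1097439t^6+1193745t^7+375690t^8+39585t^9+630t^{10},
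\end{multline*}
which is equivalent to \eqref{eq:q}.

\end{document}
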